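\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperbolicity of adjoint linear series via linear presentations]{Hyperbolicity of adjoint linear series\\ via linear presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a very ample line bundle with nef value $\tau(L)$ on a smooth projective variety $X$ of dimension $n\geq 3$. Ito, Moraga, Raychaudhury and Yeong proved that if $q(X)=0$ and the tangent bundle of $X$ is nef (resp.\ pseudo-nef, almost nef), then $|K_X+mL|$ is hyperbolic (resp.\ pseudo-hyperbolic, almost hyperbolic) for $m>\max\{n,n+2\tau(L)-2\}$. We give a short proof, which uses no induction and does not need $q(X)=0$. A variant of the argument proves the Moraga--Yeong conjecture for every globally generated polarization, with no condition on the tangent bundle. We also shorten the proof of the sharp bounds for abelian varieties.
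\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

On a Kobayashi hyperbolic projective manifold, the genus of a curve grows at least linearly with its degree. This was proved by Demailly \cite{Dem97}, who called the property algebraic hyperbolicity. By work of Clemens \cite{Cle86} and Ein \cite{Ein88}, a very general hypersurface of degree at least $2n$ in $\pp^n$ is algebraically hyperbolic. Their method has since been refined and extended to other ambient varieties \cite{Xu94,Voi96,CLR01,CR23}; see \cite{LZ26,KS26} for recent sharp bounds on homogeneous spaces. For an arbitrary polarized variety, Moraga and Yeong proposed a bound of Fujita type.

\begin{conjecture}[{\cite[Conjecture 1.1]{MY24}, \cite[Conjecture 1.1]{IMRY}}]\label{conj}
If $L$ is an ample line bundle on a smooth projective variety $X$ of dimension $n\geq 3$, then $|K_X+mL|$ is hyperbolic for every $m\geq 3n+1$.
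\end{conjecture}

Here a linear system is hyperbolic if its very general member is algebraically hyperbolic; the variants used below are recalled in Section~\ref{prelim}. The conjecture was proved for toric varieties in \cite{MY24}, and for spherical varieties with smooth orbit closures in \cite{KS25}. Ito, Moraga, Raychaudhury and Yeong \cite{IMRY} treated varieties with positive tangent bundle. Their bound involves the \emph{nef value}
\[
\tau(L)=\min\{t\in\mathbb{R}\mid K_X+tL\text{ is nef}\}.
\]
The purpose of this article is to give a simple proof of their main theorem on adjoint series \cite[Theorem 1.2]{IMRY}. We prove it without their assumption that $q(X)=h^1(\oo_X)$ vanishes.

\begin{theorem}\label{main}
Let $L$ be a very ample line bundle on a smooth projective variety $X$ of dimension $n\geq3$, and let $m>\max\{n,\,n+2\tau(L)-2\}$ be an integer. If $\T_X$ is nef (resp.\ pseudo-nef, almost nef), then $|K_X+mL|$ is hyperbolic (resp.\ pseudo-hyperbolic, almost hyperbolic).
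\end{theorem}

As in \cite{IMRY}, there are two steps. Put $E=K_X+mL$, and let $M_E$ be the kernel of the evaluation map $H^0(E)\otimes\oo_X\to E$.

The first step is to show that $M_E\otimes L$ is globally generated, and this is where the main simplification lies. In \cite[3.1--3.3, 3.14, 3.15]{IMRY} it takes an induction on $m$, an induction on $n$ through hyperplane sections, and a computation on curves. We instead form the kernel of the evaluation map \emph{on the ambient projective space}. That kernel is $1$-regular and surjects onto $M_E$, which is all that is needed. The underlying fact, that a $0$-regular sheaf has a linear presentation, is classical \cite[\S1.8]{Laz04}; we include its proof.

The second step turns this into a genus bound. The idea is that of Clemens and Ein, and the resulting criterion is a case of \cite[Theorem 4.7]{IMRY}, which builds on Coskun--Riedl \cite{CR23}. We derive it by differentiating the equation of the hypersurface, in the spirit of \cite{Xu94,CLR01}. This avoids the relative tangent and normal sheaves of the universal family. The whole proof uses only Kodaira vanishing, Mumford's theorem on regular sheaves, Hilbert schemes and generic smoothness.

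\smallskip

The same two lemmas settle Conjecture~\ref{conj} whenever $L$ is globally generated.

\begin{theorem}\label{free}
Let $L$ and $P$ be globally generated line bundles on a smooth projective variety $X$ of dimension $n\geq2$, with $L$ ample. Then $|P+dL|$ is hyperbolic for $d\geq 2n$. In particular, $|K_X+mL|$ is hyperbolic for $m\geq3n+1$.
\end{theorem}

As noted in \cite{IMRY}, the case of trivial $P$ follows from Ein's argument \cite{Ein88}. Our addition is that a single section of $P$ suffices to carry that argument over to $P+dL$. For toric $X$ the theorem is due to Moraga and Yeong \cite{MY24}.

\smallskip

Finally, we give a short proof of the bounds of \cite{IMRY} for abelian varieties. These are shown there to be sharp, and were refined by Caucci \cite{Cau25}.

\begin{theorem}[{\cite[Corollary 1.10, $k=0$]{IMRY}}]\label{abelian}
Let $L$ be an ample line bundle on an abelian variety $A$ of dimension $n\geq3$. Then $|mL|$ is hyperbolic for $m\geq n$, and also for $m=n-1$ if $|L|$ has no base divisor.
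\end{theorem}

For this we keep the reduction in \cite{IMRY} to a dimension count, which rests on a theorem of Green, and we replace jet separation and M-regularity by the theorem of the square.

When $L$ is very ample, Theorem~\ref{main} also contains the result on irregular varieties \cite[Theorem 1.4]{IMRY}, with no conditions on the Albanese map. We do not reprove that result for other $L$, nor the remaining results of \cite{IMRY} on special classes of varieties. The ground field is $\mathbb{C}$.

\smallskip

\noindent{\bf Organization.} Section~\ref{prelim} fixes the terminology. The two steps are carried out in Sections~\ref{syzygy} and~\ref{genus}, and Theorem~\ref{main} is deduced in \S\ref{pf-main}. The rest of Section~\ref{proofs} proves Theorems~\ref{free} and~\ref{abelian}, and is not needed for Theorem~\ref{main}.

\section{Preliminaries on hyperbolicity and regularity}\label{prelim}

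Throughout, $X$ is a smooth projective variety of dimension $n$, and $f\colon C\to X$ is a non-constant map from a smooth connected projective curve of genus $g$. For a line bundle $L$ on $X$ we write $L\cdot C=\deg f^*L$.

\subsection{Hyperbolic linear systems} We use the terminology of \cite{IMRY}.

\begin{definition}\label{def}
Let $Z\subset X$ be a subset and let $L$ be an ample line bundle.
\begin{enumerate}
\item A vector bundle on $X$ is \emph{nef outside $Z$} if it is nef on every integral curve not contained in $Z$.
\item An ample and base-point free linear system is \emph{hyperbolic outside $Z$} if there is $\varepsilon>0$ such that, for a very general member $Y$, every $f\colon C\to Y$ with $f(C)\not\subset Z$ satisfies $2g-2\geq\varepsilon\,L\cdot C$.
\end{enumerate}
The terms \emph{nef} and \emph{hyperbolic} refer to $Z=\emptyset$. The prefix \emph{pseudo-} means that the condition holds for some proper closed subset $Z$, and \emph{almost} means that it holds for some countable union $Z$ of proper subvarieties.
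\end{definition}

\subsection{Sheaves on curves}
The degree of a coherent sheaf on $C$ is the degree of its locally free part plus the length of its torsion. It is additive in exact sequences. Every coherent quotient of a nef bundle has non-negative degree. By twisting, we obtain for any line bundle $\mathcal{A}$ on $C$:
\begin{equation}\label{quot}
\text{if $Q$ is a quotient of $\mathcal{A}^{\oplus a}$, then }\deg Q\geq\operatorname{rank}Q\cdot\deg\mathcal{A}.
\end{equation}
The \emph{normal sheaf} $N_f$ is the cokernel of the injection $df\colon\T_C\to f^*\T_X$. It may have torsion. Its rank is $n-1$, and
\begin{equation}\label{degN}
\deg N_f=2g-2-K_X\cdot C.
\end{equation}

\subsection{Castelnuovo--Mumford regularity}
Let $L$ be an ample and globally generated line bundle on a projective variety. A coherent sheaf $\mathcal{F}$ is \emph{$0$-regular} with respect to $L$ if $H^i(\mathcal{F}\otimes L^{-i})=0$ for all $i>0$. Mumford's theorem \cite[Theorem 1.8.5]{Laz04} states that a $0$-regular sheaf is globally generated. On the smooth variety $X$,
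\begin{equation}\label{kodaira}
K_X+mL\text{ is $0$-regular for }m\geq n+1.
\end{equation}
Indeed, $H^i(K_X+(m-i)L)$ vanishes by Kodaira's theorem for $0<i\leq n$, and for dimension reasons for $i>n$.

\section{Global generation of twisted syzygy bundles}\label{syzygy}

We begin with the classical fact mentioned in the introduction.

\begin{lemma}\label{linear}
Let $\mathcal{F}$ be a coherent sheaf on $\pp^r$ which is $0$-regular with respect to $\oo_{\pp^r}(1)$. Then for some $a\geq0$ there is an exact sequence
\[
\oo_{\pp^r}(-1)^{\oplus a}\longrightarrow H^0(\mathcal{F})\otimes\oo_{\pp^r}\xrightarrow{\ \mathrm{ev}\ }\mathcal{F}\longrightarrow0.
\]
\end{lemma}

\begin{proof}
The evaluation map is surjective by Mumford's theorem. Let $\mathcal{K}$ be its kernel. Since $\mathrm{ev}$ is bijective on global sections and $H^1(\oo_{\pp^r})=0$, we have $H^1(\mathcal{K})=0$. For $i\geq2$, the outer terms of the exact sequence
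\[
H^{i-1}(\mathcal{F}(1-i))\longrightarrow H^i(\mathcal{K}(1-i))\longrightarrow H^0(\mathcal{F})\otimes H^i(\oo_{\pp^r}(1-i))
\]
vanish. So $\mathcal{K}(1)$ is $0$-regular, hence globally generated.
\end{proof}

\begin{proposition}\label{gg}
Let $L$ be very ample on $X$, and let $E=K_X+mL$ with $m\geq n+1$. Then $E$ and $M_E\otimes L$ are globally generated.
\end{proposition}

\begin{proof}
Embed $X$ in $\pp^r$ by $|L|$. By \eqref{kodaira}, Lemma~\ref{linear} applies to $E$, viewed as a sheaf on $\pp^r$. Restriction to $X$ is right exact, so it yields an exact sequence
\[
(L^{-1})^{\oplus a}\longrightarrow H^0(E)\otimes\oo_X\xrightarrow{\ \mathrm{ev}\ }E\longrightarrow0.
\]
Thus $M_E$ is a quotient of $(L^{-1})^{\oplus a}$.
\end{proof}

\begin{remark}
The induction in \cite{IMRY} lifts sections of $M_E\otimes L$ from a hyperplane section by means of the vanishing of $H^1(M_E)\cong H^0(E)\otimes H^1(\oo_X)$. This is the origin of the hypothesis $q(X)=0$. In the proof above, $H^1(\oo_{\pp^r})$ takes the place of $H^1(\oo_X)$.
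\end{remark}

\section{From syzygy bundles to genus bounds}\label{genus}

Let $E$ be a globally generated line bundle on $X$, and put $V=H^0(E)$. A curve on a very general member of $|E|$ follows every first-order deformation of that member. We use this in the following form.

\begin{lemma}\label{factor}
Let $s\in V$ be very general. For every $f\colon C\to X$ with $f^*s=0$, the evaluation map $V\otimes\oo_C\to f^*E$ factors as
\[
V\otimes\oo_C\xrightarrow{\ \kappa\ }N_f\xrightarrow{\ \lambda\ }f^*E.
\]
\end{lemma}

\begin{proof}
Consider the pairs consisting of a smooth connected curve in $\pp^3\times X$ and an element of $V$ vanishing on its image in $X$. They form a locally closed subset of $\operatorname{Hilb}(\pp^3\times X)\times V$, which we write as a countable union of smooth varieties $B$. Each $B$ carries a smooth family of curves $\pi\colon\mathcal{C}\to B$ and morphisms $F\colon\mathcal{C}\to X$ and $\sigma\colon B\to V$ such that
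\begin{equation}\label{incidence}
\sigma(\pi(y))\bigl(F(y)\bigr)=0\qquad\text{for all }y\in\mathcal{C}.
\end{equation}
By generic smoothness \cite[Proposition III.10.6]{Har77}, the points of $B$ where $d\sigma$ is not surjective map into a proper closed subset of $V$. Take $s$ outside these countably many subsets.

Suppose that $f^*s=0$. Since $C$ embeds in $\pp^3$, the graph of $f$ is the fiber of one of our families over a point $b$ with $\sigma(b)=s$. So $F|_C=f$, and $d\sigma\colon T_bB\to V$ is surjective. The differential $dF\colon\T_{\mathcal{C}}|_C\to f^*\T_X$ induces a map
\[
T_bB\otimes\oo_C=(\T_{\mathcal{C}}|_C)/\T_C\longrightarrow N_f.
\]
Let $\kappa$ be its composition with a linear right inverse $V\to T_bB$ of $d\sigma$.

As $s$ vanishes on $f(C)$, its derivative $ds\colon f^*\T_X\to f^*E$ is independent of the local trivialization of $E$. Differentiating \eqref{incidence} at $y\in C$ in a direction $\xi\in T_y\mathcal{C}$ gives
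\[
v(f(y))+ds(dF(\xi))=0,\qquad\text{where }v=d\sigma(d\pi(\xi))\in V.
\]
If $\xi$ is tangent to $C$, then $v=0$. Hence $-ds$ descends to a map $\lambda\colon N_f\to f^*E$. For arbitrary $\xi$, the identity says that $\lambda\circ\kappa$ is the evaluation map.
\end{proof}

\begin{proposition}\label{bound}
Let $L$ be an ample line bundle such that $M_E\otimes L$ is globally generated, and let $Y\in|E|$ be very general. Then every $f\colon C\to Y$ for which $f^*\T_X$ is nef satisfies
\[
2g-2\geq\bigl(K_X+E-(n-2)L\bigr)\cdot C.
\]
\end{proposition}

\begin{proof}
Let $G\subset N_f$ be the image of the map $\kappa$ of Lemma~\ref{factor}. Since $\lambda\circ\kappa$ is surjective with kernel $f^*M_E$, we have an exact sequence
\[
0\longrightarrow\kappa(f^*M_E)\longrightarrow G\xrightarrow{\ \lambda\ }f^*E\longrightarrow0.
\]
The sheaf on the left has rank at most $n-2$ and is a quotient of some $(f^*L^{-1})^{\oplus a}$. By \eqref{quot}, $\deg G\geq(E-(n-2)L)\cdot C$. The sheaf $N_f/G$ is a quotient of the nef bundle $f^*\T_X$, so $\deg N_f\geq\deg G$. Now apply \eqref{degN}.
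\end{proof}

\section{Proofs of the theorems}\label{proofs}

\subsection{Hyperbolicity for varieties with positive tangent bundle}\label{pf-main}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $E=K_X+mL$ and $\varepsilon=m-n+2-2\tau(L)>0$. The hypothesis gives $m>\max\{0,2\tau(L)\}\geq\tau(L)$, so $E$ is ample. By Proposition~\ref{gg}, $E$ and $M_E\otimes L$ are globally generated.

Suppose that $\T_X$ is nef outside $Z$. Let $Y\in|E|$ be very general, and let $f\colon C\to Y$ satisfy $f(C)\not\subset Z$. Then $f^*\T_X$ is nef, and Proposition~\ref{bound} gives
\[
2g-2\geq\bigl(2K_X+(m-n+2)L\bigr)\cdot C
=2\bigl(K_X+\tau(L)L\bigr)\cdot C+\varepsilon\,L\cdot C\geq\varepsilon\,L\cdot C.
\]
So $|E|$ is hyperbolic outside the same set $Z$. This proves all three assertions.
\end{proof}

\subsection{Hyperbolicity for globally generated polarizations}
Here the Euler sequence on projective space replaces the positivity of $\T_X$.

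\begin{proof}[Proof of Theorem~\ref{free}]
The second assertion follows from the first with $P=K_X+(n+1)L$, which is globally generated by \eqref{kodaira}. For the first, put $E=P+dL$, and let $\phi\colon X\to\pp^r$ be the finite morphism given by $|L|$.

By generic smoothness and noetherian induction, there are closed subsets $X=X_0\supset X_1\supset\dots\supset X_k=\emptyset$ such that each $S_j=X_j\setminus X_{j+1}$ is smooth and $\phi|_{S_j}$ has injective differential. Mapping into $X_j$ is a closed condition on the curves of a family. So in the proof of Lemma~\ref{factor} we may choose each $B$ such that, for some $j$, all of its curves map into $X_j$ and none maps into $X_{j+1}$.

Let $s$, $f$, $\kappa$ and $\lambda$ be as in that proof. Then $F$ maps a neighborhood in $\mathcal{C}$ of a general point of $C$ into $S_j$. Therefore
\begin{equation}\label{imm}
d\phi\text{ is injective on }dF(T_y\mathcal{C})\text{ for general }y\in C.
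\end{equation}

Put $\ell=L\cdot C$ and $W=H^0(\oo_{\pp^r}(d))$. Choose $p\in H^0(P)$ with $f^*p\neq0$, and map $W$ to $V$ by $w\mapsto p\cdot\phi^*w$. Let $G\subset N_f$ be the image of $W\otimes\oo_C$ under $\kappa$, and let $\rho\leq n-1$ be its rank. The composition $W\otimes\oo_C\to G\to f^*E$ is the evaluation onto $f^*L^{d}$, followed by multiplication by $f^*p$, which is injective. So $\lambda(G)\cong f^*L^d$. By Lemma~\ref{linear} for $\oo_{\pp^r}(d)$, the kernel of $\lambda|_G$ is a quotient of some $(f^*L^{-1})^{\oplus a}$. Hence \eqref{quot} gives
\[
\deg G\geq(d-\rho+1)\ell.
\]

Let $H\subset f^*\T_X$ be the preimage of $G$. It is locally free of rank $\rho+1$ and lies in the image of $dF$. By \eqref{imm}, it injects into $f^*\phi^*\T_{\pp^r}$. By the Euler sequence, the cokernel is a quotient of $(f^*L)^{\oplus(r+1)}$, so \eqref{quot} gives
\[
\deg H\leq(r+1)\ell-(r-\rho-1)\ell=(\rho+2)\ell.
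\]
Since $G=H/\T_C$, we conclude that
\[
2g-2=\deg G-\deg H\geq(d-2\rho-1)\ell\geq(d-2n+1)\ell\geq\ell.\qedhere
\]
\end{proof}

\subsection{Hyperbolicity for abelian varieties}
By a theorem of Green \cite{Gre78}, a smooth subvariety of an abelian variety that contains no translate of a non-zero abelian subvariety is Kobayashi hyperbolic. It is then algebraically hyperbolic by \cite[Theorem 2.1]{Dem97}. The first paragraph below is the reduction of \cite[Proposition 5.2]{IMRY}. The rest uses sums of translates, as in the classical proof of Lefschetz's embedding theorem. We write $t_a$ for translation by $a$.

\begin{proof}[Proof of Theorem~\ref{abelian}]
Since $m\geq2$, the system $|mL|$ is base-point free and its general member is smooth. Let $T$ be a translate of a non-zero abelian subvariety $A'\subset A$, and let $\Lambda$ be the linear system cut on $T$ by $|mL|$. The members of $|mL|$ containing $T$ have codimension $\dim\Lambda+1$. There are countably many $A'$, and the translates of each form a family of dimension at most $n-1$. So it suffices to show that $\dim\Lambda\geq n-1$ for every $T$.

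Choose $a_1,\dots,a_m\in A$, general subject to $\sum a_i=0$. Each $a_i$ is a general point of $A$, so $|t_{a_i}^*L|$ cuts a non-empty system $\Lambda_i$ of ample divisors on $T$. By the theorem of the square,
\[
t_{z_1}^*D_1+\dots+t_{z_m}^*D_m\in\Lambda\qquad\text{whenever }D_i\in\Lambda_i,\ z_i\in A',\ \textstyle\sum z_i=0.
\]
A divisor is a sum of $m$ effective divisors in only finitely many ways, and an ample divisor is fixed by only finitely many translations. Varying the $z_i$ therefore gives $\dim\Lambda\geq m-1$, which settles the case $m\geq n$.

If $|L|$ has no base divisor, its base locus meets a general translate of $T$ in codimension at least two. Then $\Lambda_i$ has no base divisor, so $\dim\Lambda_i\geq1$. Varying the $D_i$ now gives $\dim\Lambda\geq m$, which settles the case $m=n-1$.
\end{proof}

\end{document}
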